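\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sign}{sign}

\title[Walls and vortices in an energy related to helimagnetism]{On walls and vortices in a singularly perturbed energy related to helimagnetism: the scaling law for all core radii and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

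\begin{abstract}
We consider singularly perturbed four-well energies, under an incompatible boundary condition, for planar fields whose curl consists of vortices. Ginster found the scaling of the minimal energy when the vortex cores are smaller than the width of the walls between the wells. We remove this restriction. The law for all parameters contains two new regimes, attained by a densely packed layer of vortices and by walls decorated with vortices. For the quadratic regularizations we also identify the leading-order constant in each of the six regimes. In the branching regime this is done for small incompatibility, where the minimal energy is asymptotically an integer multiple of the energy of one wall. The main tools are a wall-counting inequality and an isoperimetric-type bound for the net vorticity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the minimal value of the energy
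\begin{equation}\label{eq:intro}
E(\beta)=\int_{(0,1)^2}W(\beta)+\sigma^2|D\beta|^2\,d\mathcal L^2,\qquad W(\beta)=(1-\beta_1^2)^2+(1-\beta_2^2)^2,
\end{equation}
and of two variants of it. The fields $\beta:(0,1)^2\to\R^2$ satisfy $\beta_2(0,\cdot)=1-2\theta$ with $\theta\in(0,1/2]$. Their curl is a sum of vortices of circulation $\pm\sigma$ with disjoint cores of radius $\eps$. These energies are continuum models for the frustrated $J_1$-$J_3$ spin system, and the four wells of $W$ stand for its four helical ground states, see \cite{CS,CFO,GKZ}.

The study of microstructure through scaling laws goes back to Kohn and M\"uller \cite{KM}; see \cite{CO} for dislocation patterns. For the present wells and without vortices, Ginster and Zwicknagl \cite{GZ1} showed that the minimal energy scales like $\min\{\theta^2,\sigma(|\log\sigma|/|\log\theta|+1)\}$. Other sets of wells are treated in \cite{GZ2,G1}. The closest earlier work is that of Ginster \cite{G2}, who introduced the model with vortices and proved
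\begin{equation}\label{eq:old}
\inf E\sim\min\Big\{\theta^2,\ \sigma\Big(\frac{|\log\sigma|}{|\log\theta|}+1\Big),\ \theta\frac{\sigma^3}{\eps^2}+\theta\sigma\log\frac{\sigma}{\theta\eps}\Big\}\qquad\text{if }\sigma>\sqrt2\pi\eps .
\end{equation}

We improve this result in two ways. First, Theorem \ref{thm:scaling} shows that for all $\sigma,\eps>0$
\begin{equation}\label{eq:new}
\inf E\sim\min\Big\{\theta^2,\ \sigma\Big(\frac{|\log\sigma|}{|\log\theta|}+1\Big),\ \theta\frac{\sigma^3}{\eps^2}+\theta\sigma\log\Big(2+\frac{\sigma}{\theta\eps}\Big)+\min\Big\{\frac{\theta^3\eps^2}{\sigma},\,\theta\sigma^{1/3}\eps^{2/3}\Big\}\Big\}.
\end{equation}
Second, Theorem \ref{thm:sharp} gives the asymptotically exact prefactor of each of the six terms, for \eqref{eq:intro} and for its anisotropic variant. Four of these six statements apply in the range of \eqref{eq:old}. The prefactor of the branching term is obtained for $\theta\to0$. We do not determine it for fixed $\theta$, and of the crossovers between regimes we resolve only the one between branching and vortex cores.

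\subsection{Heuristics and interpretation of the results}

To pass from the boundary value to the well $(1,1)$ by vortices alone, a field needs total vorticity $2\theta$. In \cite{G2} this is supplied by one row of vortices with spacing $\sigma/(2\theta)$. Its energy contains a logarithm of Read--Shockley type, cf.~\cite{LL,FGS}.

In the derivation from the spin system $\eps$ is the lattice spacing, and $\eps\lesssim\sigma$. Larger values of $\eps$ describe defects whose minimal distance exceeds the wall width. The mean vorticity is then limited by the density $\kappa=\sigma/(2\sqrt3\eps^2)$ of the hexagonal packing. Once $\theta\eps\gg\sigma$, the row has to be replaced by a layer of thickness $2\theta/\kappa$, with energy of order $\theta^3/\kappa$.

For even larger cores it pays to distribute the vortices along slightly tilted walls. A wall with a packed layer of thickness $d$ on each side absorbs vorticity $2\kappa d$ per unit length, at the price $\frac83\sigma+\frac83\kappa^2d^3$. The best ratio occurs for $d^3=\sigma/(2\kappa^2)$ and gives the last term in \eqref{eq:new}. The walls bound needles similar to those in \cite{KM}, which are joined to the boundary by branching.

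Without vortices and for small $\theta$, each generation of branching refines the pattern by a factor of about $\theta$. We show that one wall parallel to the boundary is both necessary and sufficient for each generation. As a result the minimal energy is $\frac83N\sigma$ to leading order when $\theta^{N+2}\ll\sigma\ll\theta^{N+1}$.

The lower bounds have two parts. One shows that a field has either net vorticity close to $2\theta$ or a wall in every generation (Proposition \ref{prop:count}). The other bounds the energy per unit of net vorticity. For small cores we use the ball construction of Jerrard and Sandier \cite{J,S}, with the observation from \cite{G2} that a circle either stays in one well or carries surface energy. For large cores we use a random grid and the growth of neighbourhoods of the walls (Proposition \ref{prop:grid}). This is a discrete relative of the tube estimates used for optimal networks in \cite{MT,BS}. The proofs do not rely on \eqref{eq:old}.

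\subsection{Outline}
Section \ref{sec:main} contains the setting and the two theorems, and Section \ref{sec:prelim} contains auxiliary estimates. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}.

\section{The mathematical setting and main results}\label{sec:main}

We work in the setting of \cite{G2}. Let $\Omega=(0,1)^2$, $\sigma,\eps>0$, $\theta\in(0,1/2]$ and $m=1-2\theta$. Fix $\rho\in C_c^\infty(B_{1/4}(0);[0,\infty))$ with integral one, and let $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. We consider $\beta\in L^4(\Omega;\R^2)$ with $\beta_2(0,\cdot)=m$, in the sense of tangential traces, and
\[
\curl\beta=\partial_1\beta_2-\partial_2\beta_1=\sigma\sum_{i=1}^n\gamma_i\,\rho_\eps(\cdot-z_i).
\]
Here $n\ge0$, $\gamma_i\in\{\pm1\}$, and the discs $B_\eps(z_i)\subseteq\Omega$ are pairwise disjoint. With $Q^{(2)}(D\beta)=|D\beta|^2$ and $Q^{(a)}(D\beta)=(\partial_1\beta_1)^2+(\partial_2\beta_2)^2$, the energies are
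\[
E^{(1)}(\beta)=\int_\Omega W(\beta)+\sigma|D\beta|(\Omega),\qquad E^{(\star)}(\beta)=\int_\Omega \big(W(\beta)+\sigma^2Q^{(\star)}(D\beta)\big),\quad\star\in\{2,a\}.
\]
Such a field is \emph{admissible} for $E^{(\star)}$ if this energy is finite, and $\cE^{(\star)}$ denotes the infimum over all admissible fields. Set
\begin{gather*}
p=\frac{|\log\sigma|}{|\log\theta|},\qquad s_b=\sigma(p+1),\qquad v=v_1+v_2+\min\{v_3,v_4\},\\
v_1=\theta\frac{\sigma^3}{\eps^2},\qquad v_2=\theta\sigma\log\Big(2+\frac\sigma{\theta\eps}\Big),\qquad v_3=\frac{\theta^3\eps^2}\sigma,\qquad v_4=\theta\sigma^{1/3}\eps^{2/3}.
\end{gather*}

\begin{theorem}\label{thm:scaling}
There are $C\ge c>0$, depending only on $\rho$, such that for all $\sigma,\eps>0$, $\theta\in(0,1/2]$ and $\star\in\{1,2,a\}$
\[
c\min\{\theta^2,s_b,v\}\le\cE^{(\star)}\le C\min\{\theta^2,s_b,v\}.
\]
\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:upper} and \ref{prop:lower}.
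\end{proof}

The prefactor of $v_1$ depends on the profile of the cores. For $\star\in\{2,a\}$ let
\begin{equation}\label{eq:cell}
c_\rho^{(\star)}=\inf\frac{J(b)}{|q|},\qquad J(b)=\int_{\R^2}b_1^4+b_2^4+Q^{(\star)}(Db).
\end{equation}
The infimum runs over all $b\in L^4(\R^2;\R^2)$ with $Db\in L^2$ whose curl is a finite sum $\sum_i\gamma_i\rho(\cdot-z_i)$ with $\gamma_i\in\{\pm1\}$, disjoint discs $B_1(z_i)$, and charge $q=\sum_i\gamma_i\neq0$.

Along a sequence of parameters we write $f\ll g$ if $f/g\to0$, and $f\simeq g$ if $f/g\to1$. We write $f\sim g$ if $f/g$ stays between two positive constants.

\begin{theorem}\label{thm:sharp}
Let $\star\in\{2,a\}$ and consider a sequence of parameters $(\sigma,\eps,\theta)$ with $\sigma\to0$. In the two statements involving $c_\rho^{(\star)}$, assume that $\rho$ is even in its first variable.
\begin{enumerate}
\item[(i)] If $\theta^2\ll\min\{s_b,v\}$, then
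\[
\cE^{(\star)}\simeq\theta^2\,\frac{128}{\pi^3}\sum_{k\ge1\ \mathrm{odd}}\frac{\tanh(k\pi)}{k^3}.
\]
\item[(ii)] If $v\ll\min\{\theta^2,s_b\}$, then
\[
\cE^{(\star)}\simeq\begin{cases}
2c_\rho^{(\star)}\,v_1&\text{in case (a): } v_2\ll v_1,\\[2pt]
\frac4\pi\,v_2&\text{in case (b): } v_1+v_3\ll v_2,\\[2pt]
\frac{64}{\sqrt3}\,v_3&\text{in case (c): } v_2\ll v_3\ll v_4,\\[2pt]
2^{8/3}3^{1/6}\,v_4&\text{in case (d): } v_4\ll v_3.
\end{cases}
\]
\item[(iii)] Let $\theta\to0$ and $\theta^{N+2}\le\sigma<\theta^{N+1}$ with integers $N\ge1$. Assume that either $N\to\infty$, or $N$ is fixed and $\theta^{N+2}\ll\sigma\ll\theta^{N+1}$. Then
\[
\cE^{(\star)}\simeq\tfrac83N\sigma\quad\text{if }s_b\ll v,\qquad\quad\cE^{(\star)}\simeq\min\big\{\tfrac83N\sigma,\,2c_\rho^{(\star)}v_1\big\}\quad\text{if }s_b\sim v_1.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are in Proposition \ref{prop:upper} and the lower bounds in Proposition \ref{prop:lowersharp}.
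\end{proof}

\subsection{Notation}
We usually omit $\star$, and we write $E(\beta;U)$ for the energy in a set $U$. The constants $c,C$ may depend on $\rho$; subscripts indicate further dependencies. We let $K=\{\pm1\}^2$ and $\mu=\curl\beta$, also viewed as a measure on $\Omega$. Rectangles are open and axis-parallel, $\per$ denotes the perimeter, and $\tau$ the positively oriented unit tangent. The field $\omega(z)=z^\perp/(2\pi|z|^2)$ has circulation one around the origin. We abbreviate
\[
r=\frac\eps\sigma,\quad t=\theta r^{2/3},\quad\Lambda=\log_+\frac1{\theta(1+r)},\quad\kappa=\frac{\sigma}{2\sqrt3\,\eps^2},\quad d=\Big(\frac\sigma{2\kappa^2}\Big)^{1/3},\quad\Gamma=4\kappa d^2 .
\]
Then $d\sim\sigma r^{4/3}$, $\kappa d\sim r^{-2/3}$, and
\begin{equation}\label{eq:param}
v_3=\sigma t^3,\quad v_4=\sigma t,\quad 2\theta\Gamma=2^{8/3}3^{1/6}v_4,\quad\theta\sigma\Lambda\le v_2\le\theta\sigma(\Lambda+3)+v_1 .
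\end{equation}
The last inequality follows from $2+\frac1{\theta r}\le3(1+\frac1r)\exp\Lambda$. In Theorem \ref{thm:sharp}(ii), case (a) implies $r\to0$, and case (b) implies $\theta r\to0$, $\Lambda\to\infty$ and $v_2\simeq\theta\sigma\Lambda$. Case (c) means $\theta r\to\infty$ and $t\to0$, and case (d) means $t\to\infty$. In these four cases $v\simeq v_1,v_2,v_3,v_4$, respectively.

\section{Preliminaries}\label{sec:prelim}

We first compare the two quadratic energies. A local estimate of this kind, with an additive error, appears in \cite{G2}.

\begin{lemma}\label{lem:korn}
If $\beta$ is admissible for $E^{(a)}$, then $\beta\in H^1(\Omega)$,
\[
n\frac{\sigma^2}{\eps^2}\le C\int_\Omega Q^{(a)}(D\beta),\qquad\text{and}\qquad E^{(a)}(\beta)\le E^{(2)}(\beta)\le C(1+\sigma^2)E^{(a)}(\beta).
\]
\end{lemma}
\begin{proof}
The symmetrized gradient of $(\beta_1,-\beta_2)$ has squared norm $Q^{(a)}(D\beta)+\mu^2/2$. By Korn's inequality \cite{Ci}, on each connected Lipschitz domain $U\subseteq\Omega$ we have $\beta\in H^1(U)$ and
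\[
\|\beta-\ell\|_{H^1(U)}^2\le C_U\int_U Q^{(a)}(D\beta)+\mu^2
\]
for some curl-free field $\ell(x,y)=(a_1+\alpha y,a_2+\alpha x)$.

On the annulus $U=\{\eps/2<|z-z_i|<\eps\}$ we have $\mu=0$, and $\beta-\ell$ has circulation $\pm\sigma$ on the concentric circles. By scaling, $\sigma^2\le C\int_U|\beta-\ell|^2\le C\eps^2\int_UQ^{(a)}(D\beta)$. This proves the first estimate, and hence $\int\mu^2\le C\int Q^{(a)}(D\beta)$.

Now take $U=\Omega$. The distance of $\ell_1$ from $\{\pm1\}$ is at least $|\alpha|/8$ on half of $\Omega$, and $W\ge\operatorname{dist}^2(\cdot,K)$. Thus $\alpha^2\le C\int W(\beta)+Q^{(a)}(D\beta)$, and the same bound follows for $\int|D\beta|^2$.
\end{proof}

In particular all admissible fields are in $BV$. We use slicing, the coarea formula and Stokes' theorem for such fields as in \cite{AFP}. For $x$ and $y<y'$ outside a null set, Stokes' theorem reads
\begin{equation}\label{eq:stokes}
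\mu\big((0,x)\times(y,y')\big)=\int_y^{y'}(\beta_2(x,s)-m)\,ds-\int_0^x\big(\beta_1(s,y')-\beta_1(s,y)\big)\,ds .
\end{equation}
By a theorem of Fejes T\'oth \cite{FT}, a convex polygon with at most six sides that contains $n$ disjoint discs of radius $\eps$ has area at least $2\sqrt3\eps^2n$. Hence, for a rectangle $R$ with side lengths $l_1,l_2$,
\begin{equation}\label{eq:packing}
|\mu|(R)\le\kappa(l_1+3\eps)(l_2+3\eps).
\end{equation}
Since the cores are disjoint, we also have $|\mu|\le C\kappa$ pointwise.

The next lemma separates the wall energy from the elastic energy.

\begin{lemma}\label{lem:dec}
Let $\sigma\le1$, $\eta\in(0,1/2]$, let $U\subseteq\Omega$ be open and $\beta$ admissible. Then $\beta=\chi+e$ with $\chi\in BV(\Omega;K)$, and $e=e'+e''$ with $|e'|\le|e|$, such that the measures
\[
\cF=\tfrac43\sigma\big(|D_1\chi_1|+|D_2\chi_2|\big)+4|e'|^2\mathcal L^2,\qquad\cG=\sigma|D\chi|+\big(|e|^2+|e|^4+|e''|\big)\mathcal L^2
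\]
satisfy $\cF\le4\cG$ and $\cG(\Omega)\le C_\eta E(\beta)$. If $\star\in\{2,a\}$, then also $\cF(U)\le E(\beta;U)+C\eta E(\beta)$.
\end{lemma}
\begin{proof}
Let $T_i=\{|\beta_i|<1-\eta\}$. For levels $a_i$ with $|a_i|<1-\eta$ put $\chi_i=\sign(\beta_i-a_i)$ and $e_i''=e_i\mathbf 1_{T_i}$. Outside $T_i$ we have $(1-\beta_i^2)^2\ge\max\{(2-\eta)^2e_i^2,e_i^4\}$. On $T_i$ we have $|e_i|\le2$ and $(1-\beta_i^2)^2\ge\eta^2$. This controls all terms involving $e$. For $\star=1$ the coarea formula provides levels with $|D\chi|(\Omega)\le C|D\beta|(\Omega)$.

For $\star\in\{2,a\}$ the coarea formula gives
\begin{align*}
\sigma\int_{-1+\eta}^{1-\eta}(1-a_i^2)\,|D_i\chi_i|(U)\,da_i&=2\sigma\int_{U\cap T_i}(1-\beta_i^2)|\partial_i\beta_i|\\
&\le\int_{U\cap T_i}(1-\beta_i^2)^2+\sigma^2(\partial_i\beta_i)^2=:I_i .
\end{align*}
With $|D\chi_i|(\Omega)$ in place of $|D_i\chi_i|(U)$, the left side is at most $E^{(2)}(\beta)\le CE(\beta)$ by Lemma \ref{lem:korn}. The weight $1-a_i^2$ has mass at least $\frac43(1-\eta)$. So there is a level with
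\[
\tfrac43(1-\eta)\sigma\big(|D_i\chi_i|(U)+\eta|D\chi_i|(\Omega)\big)\le I_i+C\eta E(\beta).
\]
Together with the bound outside $T_i$ this proves the lemma.
\end{proof}

Unless stated otherwise we use this lemma with $U=\Omega$.

\begin{lemma}\label{lem:number}
In the situation of Lemma \ref{lem:dec}, $n(\sigma^2+\sigma^4/\eps^2)\le C\cG(\Omega)$.
\end{lemma}
\begin{proof}
Let $B=B_\eps(z_i)$. Choose $\varphi\in C_c^\infty(B;[0,1])$ equal to one on $B_{\eps/4}(z_i)$, with $|\nabla\varphi|\le C/\eps$. Then
\[
\sigma=\Big|\int(\chi+e)\cdot\nabla^\perp\varphi\Big|\le C|D\chi|(B)+C\|e\|_{L^2(B)},
\]
so $\cG(B)\ge c\sigma^2$. The same identity gives $\sigma\le C\eps+C\eps^{1/2}\|e\|_{L^4(B)}$. Hence $\cG(B)\ge c\sigma^4/\eps^2$ if $\eps/\sigma$ is small. Otherwise this follows from the first bound.
\end{proof}

We turn to the problem \eqref{eq:cell}. H\"older's inequality on circles shows that each disc $B_1(z_i)$ contributes at least a fixed amount to $J$, so $c_\rho>0$. Moreover, there is a smooth competitor $b^0$ with $\curl b^0=\rho$ and $b^0=\omega$ outside $B_1(0)$: cut off $\omega$ near the origin and add a compactly supported field.

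\begin{lemma}\label{lem:ext}
Let $B=B_R(0)$, and let $b\in H^1(\partial B;\R^2)$ have circulation $q\in\Z\setminus\{0\}$. Then $b$ has a curl-free extension to $\R^2\setminus B$ which equals $q\omega$ outside $B_{2R}(0)$ and satisfies
\[
\int_{\R^2\setminus B}|b|^4+|Db|^2\le CR\int_{\partial B}|b|^4+|\partial_\tau b|^2 .
\]
\end{lemma}
\begin{proof}
Replacing $b$ by $Rb(R\,\cdot)$ multiplies both sides by $R^2$, so let $R=1$. Denote the tangential and normal components of $b$ by $b_\tau$ and $b_\nu$. In polar coordinates $(l,\phi)$ set
\[
w(l,\phi)=\int_0^\phi\Big(b_\tau(s)-\frac q{2\pi}\Big)\,ds+\int_\phi^{\phi+l-1}b_\nu(s)\,ds .
\]
Then $\nabla w=b-q\omega$ for $l=1$. Take $q\omega+\nabla(\varphi w)$, where the cutoff $\varphi(l)$ equals one near $1$ and vanishes for $l\ge2$. Direct differentiation bounds the left side by $C\int_{\partial B}|b|^2+|b|^4+|\partial_\tau b|^2$. Since $|q|\ge1$, we have $\int_{\partial B}|b|^2\le C\int_{\partial B}|b|^4$.
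\end{proof}

Applying the lemma on suitable large circles, we may restrict \eqref{eq:cell} to fields with $q\ge1$ that equal $q\omega$ outside a disc.

\section{Upper bound}\label{sec:upper}

Corrections will be measured by $\cR(g)=\int_\Omega|g|^2+|g|^4+\sigma|Dg|+\sigma^2|Dg|^2$. By Young's inequality, all three energies satisfy
\begin{equation}\label{eq:pert}
E(\beta+g)\le(1+\eta)E(\beta)+C_\eta\cR(g)\qquad\text{for }\eta\in(0,1).
\end{equation}

\subsection{Layers of vortices}
Fix a competitor $b$ in \eqref{eq:cell} with $q\ge1$, such that $B_{R_b}(0)$ contains all its unit discs and $b=q\omega$ outside $B_{R_b}(0)$. Constants in this subsection may depend on $b$. Unless stated otherwise $b=b^0$ and $q=R_b=1$. For $h\ge2R_b\eps$ let
\[
G(z)=\frac\sigma\eps\,b\Big(\frac z\eps\Big)-\frac{2q\sigma}{\pi h^2}z^\perp\quad\text{for }|z|<\frac h2,\qquad G(z)=0\quad\text{otherwise}.
\]
Then $G\in H^1(\R^2)$. Its curl consists of the rescaled vortices of $b$ minus the uniform density of mass $q\sigma$ on $B_{h/2}(0)$. Direct integration gives
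\begin{equation}\label{eq:G}
\int|G|^2\le\frac{q^2\sigma^2}{2\pi}\log\frac h\eps+C\sigma^2,\qquad\int|DG|\le C\sigma\log\frac h\eps,\qquad\int|G|^4+\sigma^2|DG|^2\le C\frac{\sigma^4}{\eps^2}.
\end{equation}

\begin{lemma}\label{lem:insert}
Let $A\ge1$, and let the discs $B_{h/2}(z_k)\subseteq(0,1)\times\R$ be pairwise disjoint. Let $\beta^0\in H^1_{\rm loc}(\R^2;\R^2)$ satisfy $\beta_2^0(0,\cdot)=m$ and $\curl\beta^0=\sum_kf_k$, where
\[
\int f_k=q\sigma,\qquad|f_k|\le A\sigma/h^2,\qquad\operatorname{supp}f_k\subseteq B_{Ah}(z_k)\cap\{x\ge0\}.
\]
Suppose that $n_0$ of the discs $B_{Ah}(z_k)$ meet $\Omega$. Then there is $g$ with $\cR(g)\le C_An_0(\sigma^2+\sigma^4/h^2)$ such that
\[
\beta=\beta^0+g+\sum_{k:\,B_{h/2}(z_k)\subseteq\Omega}G(\cdot-z_k)
\]
is admissible for all three energies.
\end{lemma}
\begin{proof}
Consider one of these $n_0$ indices. Let $D_k=B_{h/2}(z_k)$ if this disc lies in $\Omega$. Otherwise let $D_k$ be a vertical translate of it by $\pm2Ah$ that misses $\Omega$. Choose a square $S_k\subseteq\{x>0\}$ of side $CAh$ whose closure contains $D_k$ and $\operatorname{supp}f_k$.

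By Bogovski\u\i's theorem \cite{Bo}, every $f\in L^2$ with mean zero on a square is the curl of an $H^1_0$ field whose gradient has $L^2$ norm at most $C\|f\|_{L^2}$. So there is $g_k\in H^1_0(S_k)$ with $\curl g_k=q\sigma\mathbf 1_{D_k}/|D_k|-f_k$ and $\|Dg_k\|_{L^2}\le C_A\sigma/h$. The Poincar\'e and Sobolev inequalities give $\cR(g_k)\le C_A(\sigma^2+\sigma^4/h^2)$. The squares have bounded overlap, and $g=\sum g_k$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:layer}
For all parameters, $\cE\le C(v_1+v_2+v_3)$. If $\star\in\{2,a\}$ and $v\ll\theta^2$, then the upper bounds of Theorem \ref{thm:sharp}(ii) hold in cases (a), (b) and (c).
\end{proposition}
\begin{proof}
Let $j=\lceil4\theta r\rceil$, $h=j\sigma/(2\theta)\ge\max\{2\eps,\sigma\}$ and $L=\frac{\sqrt3}2jh$. Then $\theta^2L\le C(\theta\sigma+v_3)$. If $L>1/3$, the constant field $(1,m)$ proves the first claim. Otherwise let
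\[
\beta^0(x,y)=\big(1,\ m+2\theta\min\{x_+/L,1\}\big),\qquad\text{so that}\qquad E(\beta^0)\le\tfrac{16}3\theta^2L+C\theta\sigma .
\]
Tile $(0,L)\times\R$ by $j$ columns of rectangles of size $\frac{\sqrt3}2h\times h$. Each carries vorticity $\sigma$. Move their centres by $h/2$ to the right, and by $\pm h/4$ vertically with signs alternating between the columns. The resulting points $z_k$ belong to a triangular lattice of spacing $h$.

Lemma \ref{lem:insert} applies with $n_0\le C\theta/\sigma$ and gives $\cR(g)\le C\theta\sigma$. Since $h/\eps\le2+1/(\theta r)$, \eqref{eq:pert} and \eqref{eq:G} yield
\[
E(\beta)\le(1+\eta)\tfrac{16}3\theta^2L+C_\eta(v_1+v_2).
\]
This proves the first claim. It also settles case (c), where $L\simeq2\theta/\kappa\to0$ and $\frac{16}3\theta^2L\simeq\frac{64}{\sqrt3}v_3$.

In cases (a) and (b) we use a single column, as in \cite{G2}, with $h=q\sigma/(2\theta)\to0$. At most $1/h$ copies of $G$ occur, and $\cR(\beta^0-(1,1)+g)\le C\theta\sigma\ll v$. By \eqref{eq:pert} it suffices to estimate
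\[
\frac1h\int(2G_1+G_1^2)^2+(2G_2+G_2^2)^2+\sigma^2Q(DG).
\]
In case (b) take $b=b^0$. By \eqref{eq:G} the expression is at most $(1+\eta)\frac4\pi v_2+C_\eta(v_1+\theta\sigma)$. In case (a) we have $\eps/h\to0$, so the expression is at most $(1+\eta+o(1))\,2v_1J(b)/q+C_\eta v_2$. We conclude by choosing $b$ almost optimal.
\end{proof}

\subsection{Branching}\label{sec:branch}
Fix $\eta>0$. Approximating the profile $\tanh$, we find $R\ge1$ and $\zeta\in C_c^\infty((0,R);[0,\infty))$ of integral one such that $\phi=\sign*\,\zeta$ satisfies $\int_\R(1-\phi^2)^2+(\phi')^2\le\frac83+\eta$. Let $\zeta_\sigma(x,y)=\sigma^{-2}\zeta(x/\sigma)\zeta(y/\sigma)$. If a field is constant on $\{x\le0\}$, convolution with $\zeta_\sigma$ preserves its value there.

Let $\psi$ be piecewise constant with values in $[-1,1]^2$ and polygonal jump set. We use two facts.
\begin{enumerate}
\item[(M1)] Outside the $2R\sigma$-neighbourhood of the jump set, $\psi*\zeta_\sigma=\psi$. Inside it, all three energy densities of $\psi*\zeta_\sigma$ are at most $C_\eta$.
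\item[(M2)] Along a straight wall, at distance more than $4R\sigma$ from its ends and from other walls, the energy $E^{(2)}$ per unit length in this neighbourhood is $\sigma$ times a continuous function of the normal and the traces. This function is at most $\frac83+\eta$ for a vertical wall between $(\pm1,1)$ and for a horizontal wall between $(1,\pm1)$.
\end{enumerate}

The following pattern is a variant of the self-similar refinement in \cite{GZ1}, arranged to have one long wall per generation. Let $S$ be the $1$-periodic function with $S'=-2(1-\theta)$ on $(\frac34,\frac34+\theta)+\Z$, $S'=2\theta$ elsewhere, and $\max S=-\min S$. Then $|S|\le\theta$ and $m+S'\in\{\pm1\}$.

Let $\sigma\le1$, $H\in(0,2]$, $\lambda\ge2$, and let $k_0\ge1$ be an integer. Set $h_k=H\lambda^{-k}$ and $S_k=h_kS(\cdot/h_k)$ for $0\le k<k_0$, and set $h_{k_0}=0$, $S_{k_0}=0$ and $h_*=h_{k_0-1}$. Define
\[
u_k=my+S_k(y)+(-1)^k(x-4\theta h_k),\qquad g_k=2\theta(h_k+h_{k+1})+\tfrac{(-1)^k}2(S_{k+1}-S_k).
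\]
Then $u_k=u_{k+1}$ on the graph $x=g_k(y)$. Since $g_k$ lies between $\frac32\theta(h_k+h_{k+1})$ and $\frac52\theta(h_k+h_{k+1})$, we have $0<g_k\le4\theta h_k$ and $g_k-g_{k+1}\ge\theta h_k/4$. Let $u=u_0$ for $x>g_0$, $u=u_k$ for $g_k<x<g_{k-1}$, and $u=u_{k_0}$ for $x<g_{k_0-1}$. Then $u$ is continuous. In the last region $\nabla u=((-1)^{k_0},m)$, and elsewhere $\nabla u\in K$. So $\nabla u*\zeta_\sigma$ is admissible.

Per unit height, the pattern in $\{0<x<5\theta H\}$ consists of the following.
\begin{itemize}
\item There are $k_0$ graphs of bounded length. On each, the part where $S_k'<0$ or $S_{k+1}'<0$ has length at most $C\theta$. The rest consists of vertical walls between $(\pm1,1)$, except on the last graph, where the normal and traces differ from these by $O(\theta)$.
\item There are horizontal walls at the kinks of the $S_k$, of total length at most $Ck_0\theta\lambda$.
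\item There are at most $C/h_*$ corners.
\item The last region contributes at most $C\theta^3h_*$ to $\int W(\nabla u)$.
\end{itemize}
By (M1), the energy $E_H$ of $\nabla u*\zeta_\sigma$ in $(0,5\theta H)\times(0,1)$ satisfies
\begin{equation}\label{eq:branch}
E_H\le k_0\sigma(a+C_\eta\theta\lambda)+C_\eta\sigma^2/h_*+C\theta^3h_*
\end{equation}
with $a=C_\eta$. If $\star\in\{2,a\}$, $\theta\to0$ and $\theta h_*\gg\sigma$, then (M2) allows us to replace this constant by $\frac83+\eta+o(1)$.

For $H\ge\sigma$, take $\lambda=1/\theta$ and the least $k_0$ with $\theta^3h_*\le\sigma$. Then $h_*\ge\min\{H,\sigma/\theta^2\}\ge\sigma$, and therefore
\begin{equation}\label{eq:branchH}
E_H\le C_\eta\sigma\Big(1+\frac{\log(H/\sigma)}{|\log\theta|}\Big).
\end{equation}

\begin{proposition}\label{prop:branch}
For $\sigma\le1$ we have $\cE\le Cs_b$. For $\star\in\{2,a\}$ and $\theta,\sigma,N$ as in Theorem \ref{thm:sharp}(iii), we have $\cE\le(\frac83+o(1))N\sigma$.
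\end{proposition}
\begin{proof}
Take $H=2$. In $\{x>5\theta H\}$ only boundedly many horizontal walls affect $\Omega$, and none do if $\theta$ and $\sigma$ are small. So the first claim follows from \eqref{eq:branchH}.

For the second claim fix $\delta\in(0,1)$, and take $\lambda=\delta/\theta$ and the least $k_0$ with $\theta^3h_*\le\delta\sigma$. Then $h_*\ge\sigma/\theta^2$. If $N$ is fixed and $\theta^{N+2}\ll\sigma$, then eventually $k_0\le N$. If $N\to\infty$, then $k_0\le2+\log(2/(\delta\sigma))/\log(\delta/\theta)\simeq N$. Thus \eqref{eq:branch} gives $\cE\le(\frac83+\eta+C_\eta\delta+o(1))N\sigma$. Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Walls decorated with vortices}

\begin{proposition}\label{prop:needle}
Consider a sequence with $\sigma<1$, $t\to\infty$ and $t\le p+1$. Then $\cE^{(\star)}\le(2+o(1))\theta\Gamma$ for $\star\in\{2,a\}$, and eventually $\cE^{(1)}\le C\theta\Gamma$.
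\end{proposition}
\begin{proof}
\emph{Step 1: Parameters.} Fix $\eta\in(0,1)$, and let $P=\lceil1/\eta\rceil$, $l=2(1+\eta)\eps$ and $\kappa'=\kappa/(1+\eta)^2$. Let $2d'$ be the least multiple of $\frac{\sqrt3}2l$ that is at least $2d$. Let $L$ be the least multiple of $l$ that is at least $4/\kappa'$. Set
\[
\alpha=\kappa'd',\qquad H=(2P+1)\alpha L/\theta,\qquad x_0=5\theta H .
\]
Since $r\to\infty$, we have $d'\simeq d\gg\eps\gg\sigma$ and $\alpha\to0$. Also $\alpha L\ge4d'$, $L\sim\sigma r^2$ and $H\sim P\sigma r^2/t$. As $\sigma r^2=\theta^{p-3}t^3\le2^{3-p}(p+1)^3\to0$, both $L$ and $H$ tend to zero.

\emph{Step 2: Construction.} For $x<x_0$ let $\psi=\nabla u$ be the pattern used in \eqref{eq:branchH}. Since $H/\sigma\le C_\eta t^2\theta^{-3}$, its energy is at most $C_\eta\sigma(1+\log t)\ll v_4$. For $4\theta H<x<x_0$ it equals $(1,-1)$ on $H$-periodic stripes $y_j<y<y_j+\theta H$, and $(1,1)$ between them.

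For $0<x-x_0<(P+1)L$ continue each stripe as the needle $w_-(x)<y<w_+(x)$, where
\[
w_-(x)=y_j+\alpha\min\{x-x_0,PL\},\qquad w_+(x)=y_j+\theta H-\alpha(x-x_0).
\]
Let $\psi=(1,-1)$ in the needles and $\psi=(1,1)$ in the rest of $\{x>x_0\}$. Then $\curl\psi$ is concentrated on the sloped sides, with mass $2\alpha$ per unit of $x$. For each sloped side $\{y=w(x),\,x\in I\}$ consider
\[
\kappa'\big(d'-|y-w(x)|\big)_+\sign(y-w(x))\,\mathbf 1_I(x),
\]
and let $\varphi$ be the sum of these functions. The curl of $\psi+(\varphi,0)$ equals $\kappa'$ on the parallelograms $\{x\in I,\ |y-w(x)|<d'\}$ and vanishes elsewhere. These parallelograms have mutual distance at least $d'$, because $(1-\theta)H\ge\alpha L\ge4d'$.

Each parallelogram is the image, under a shear of slope $\pm\alpha$, of an array of rectangles of size $l\times\frac{\sqrt3}2l$. Each sheared rectangle carries vorticity $\sigma$. Move the centres of the rectangles horizontally by $\pm l/4$, alternating between rows, and apply the shear. The resulting points have mutual distance at least $(1-\alpha)l\ge2\eps$. Hence Lemma \ref{lem:insert} applies to $\beta^0=(\psi+(\varphi,0))*\zeta_\sigma$, with $h=2\eps$ and $n_0\le C\theta/\sigma$. By \eqref{eq:pert} and \eqref{eq:G},
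\[
\cE\le(1+\eta)E(\beta^0)+C_\eta\theta\sigma,\qquad\text{where }\theta\sigma\ll v_4 .
\]

\emph{Step 3: Energy.} For $x>x_0$ we have $\beta^0=(1+\varphi*\zeta_\sigma,\psi_2*\zeta_\sigma)$, and $E^{(2)}$ is a sum over the two components. By (M2), the second component costs at most $(\frac83+\eta+o(1))\sigma$ per unit length of wall. Corners and tips affect only a length $C_\eta\sigma/\alpha\ll L$ per needle.

Since $|\varphi|\le\alpha\to0$, the first component contributes at most
\[
(4+o(1))\cdot\tfrac23(\kappa')^2(d')^3\le(\tfrac43+o(1))\sigma
\]
per unit length to $\int W$. The mass of $D\varphi$ is at most $C\alpha$ per unit length, and $|D(\varphi*\zeta_\sigma)|\le C_\eta\alpha/\sigma$. So the gradient of the first component contributes $o(\sigma)$ per unit length.

The total length of the walls is at most $(1+o(1))\,2(P+1)L/H\le(1+\eta+o(1))\theta/\alpha$. Hence
\[
E^{(2)}(\beta^0)\le(1+C\eta+o(1))\frac{4\sigma\theta}{\kappa d}=(1+C\eta+o(1))\,2\theta\Gamma .
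\]
The same bounds give $E^{(1)}(\beta^0)\le C\theta\Gamma$.
\end{proof}

\begin{proposition}\label{prop:upper}
The upper bounds in Theorems \ref{thm:scaling} and \ref{thm:sharp} hold.
\end{proposition}
\begin{proof}
The constant field $(1,m)$ gives $\cE\le16\theta^2$. With Propositions \ref{prop:layer} and \ref{prop:branch} we obtain
\[
\cE\le C\min\{\theta^2,s_b,v_1+v_2+v_3\}.
\]
By Proposition \ref{prop:needle} there is $t_1\ge1$ such that $\cE\le Cv_4$ whenever $\sigma<1$ and $t_1\le t\le p+1$. In the remaining cases $\sigma\ge1$, $t<t_1$ and $t>p+1$, we have $\cE\le Cv$ already. Indeed, then $\theta^2\le v_2$, $v_3\le t_1^2v_4$ and $s_b\le\min\{v_3,v_4\}$, respectively. This proves the upper bound in Theorem \ref{thm:scaling}.

The three propositions also cover parts (ii) and (iii) of Theorem \ref{thm:sharp}. Note that $s_b\sim v_1$ in (iii) implies $r^2\le C\theta$, hence $v_2\ll v_1\simeq v\ll\theta^2$.

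In part (i) we have $\theta^{p-2}(p+1)\to\infty$, so eventually $p\le3$. Therefore
\begin{equation}\label{eq:uniform}
\theta^2\ll\sigma\to0 .
\end{equation}
For smooth $w$ with $w(0,y)=-2y$, the field $(1,1)+\theta\nabla w$ has energy $(4+o(1))\theta^2\int|\nabla w|^2$. Expanding $y$ in a cosine series gives
\begin{equation}\label{eq:dirichlet}
\inf\Big\{4\int_\Omega|\nabla w|^2:\ w\in H^1(\Omega),\ w(0,y)=-2y\Big\}=\frac{128}{\pi^3}\sum_{k\ge1\ \mathrm{odd}}\frac{\tanh(k\pi)}{k^3}.
\end{equation}
Smooth functions are dense in this class, which completes the proof.
\end{proof}

\section{Lower bound}\label{sec:lower}

Until Section \ref{sec:concl} we assume $\sigma\le1$ and fix an admissible $\beta$, decomposed as in Lemma \ref{lem:dec}.

We measure net vorticity as follows. A \emph{boundary rectangle} is a set $R=(0,x)\times(y,y')$ with $0<x<1$ and $0<y<y'<1$. It \emph{avoids} a family $\cB$ of closed discs if its closed top, bottom and right sides meet none of them. Let $\delta\in(0,1)$. We call $(\cB,M)$ a \emph{$\delta$-bound} if $M\ge0$, if $\cB$ is a finite family of closed discs whose radii add up to at most $\delta$, and if
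\[
\sum_j|\mu(R_j)|\le M+\delta\theta\sum_j\per(R_j)
\]
for all finite families of disjoint boundary rectangles avoiding $\cB$. Let $M_\delta$ be the infimum of $M$ over all $\delta$-bounds. Lemma \ref{lem:number} gives
\begin{equation}\label{eq:Mtrivial}
M_\delta\le|\mu|(\Omega)=n\sigma\le\frac{C\theta\,\cG(\Omega)}{\theta\sigma+v_1}.
\end{equation}

\subsection{Energy estimates for small cores and the ball construction}
We use a symmetric version of the construction in \cite{J,S}. Assume $n\ge1$, and consider the points $z_i$ together with their mirror images in the axis $\{x=0\}$. For $\lambda\ge\eps$, assign to a group of $k$ of these points the closed disc of radius $k\lambda$ around their barycentre. If the discs of two disjoint groups meet, both lie in the disc of their union.

Start with singletons at $\lambda=\eps$ and increase $\lambda$. Whenever discs meet, merge the groups in each connected component of their union, and repeat until the discs are disjoint. This yields families $\cB_\lambda$ of disjoint discs with total radius $2n\lambda$, whose unions increase and cover the cores. By symmetry, a disc that meets the axis is centred on it. Let $\ell_B$ be the radius of $B$. Between the finitely many mergers $d\ell_B=\ell_B\,d\lambda/\lambda$, and the annuli swept out are disjoint. Hence, for $f\ge0$,
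\begin{equation}\label{eq:sweep}
\int_\eps^\infty\sum_{B\in\cB_\lambda}\ell_B\int_{\partial B\cap\Omega}f\ \frac{d\lambda}\lambda\le\int_\Omega f,\qquad\int_\eps^\infty\sum_{B\in\cB_\lambda}\ell_B\,j_B\,\frac{d\lambda}\lambda\le|D\chi|(\Omega),
\end{equation}
where $j_B$ is the number of jumps of $\chi$ along $\partial B\cap\Omega$.

Call $B$ \emph{inner} if $\emptyset\ne B\cap\{x>0\}\subseteq\Omega$. Let $M(\lambda)$ be the sum of $|\mu(B)|$ over the inner discs of $\cB_\lambda$. This function is nonincreasing. If a boundary rectangle avoids $\cB_\lambda$, each disc meeting it is inner, and its part in $\Omega$ lies in the rectangle. So $(\cB_\lambda,M(\lambda))$ is a $\delta$-bound whenever $2n\lambda\le\delta$.

\begin{proposition}\label{prop:log}
For $A>0$ and $\delta\in(0,1)$ there is $\Lambda_0\ge1$ such that $\Lambda\ge\Lambda_0$ and $\cG(\Omega)\le A\theta\sigma\Lambda$ imply
\[
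\sigma\Lambda M_\delta\le\tfrac\pi2\cF(\Omega)+\delta\theta\sigma\Lambda .
\]
\end{proposition}
\begin{proof}
We may assume $n\ge1$. Let $\lambda_0=\Lambda(\sigma+\eps)$ and $\lambda_1=\delta/(2n)$. By Lemma \ref{lem:number}, $n\lambda_0\le CA\Lambda^2\exp(-\Lambda)$. So $\log(\lambda_1/\lambda_0)\ge(1-o(1))\Lambda$ as $\Lambda\to\infty$.

Let $\lambda\in(\lambda_0,\lambda_1)$ lie outside a null set, and let $B\in\cB_\lambda$ be inner. By construction $|\mu(B)|\le\sigma\ell_B/\lambda\le\ell_B$. We claim that
\[
|\mu(B)|\le4\theta\ell_B+\int_{\partial B\cap\Omega}|e|\qquad\text{if }j_B=0 .
\]
For $B\subseteq\Omega$ this follows from Stokes' theorem. If $B$ is centred on the axis and $\chi=\xi$ on $\partial B\cap\Omega$, then $\mu(B)=2\ell_B(\xi_2-m)+\int_{\partial B\cap\Omega}e\cdot\tau$. For $\xi_2=1$ this gives the claim. For $\xi_2=-1$ it gives $\int_{\partial B\cap\Omega}|e|\ge2\ell_B-|\mu(B)|\ge|\mu(B)|$.

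Since $\ell_B\ge\lambda$, we conclude that for every value of $j_B$
\[
|\mu(B)|\le a_B+\int_{\partial B\cap\Omega}|e'|,\qquad a_B:=4\theta\ell_B+\frac{\ell_B}{\lambda_0}\Big(\sigma j_B+\int_{\partial B\cap\Omega}|e''|\Big).
\]
Now $\mu(B)\in\sigma\Z$, and $z_+^2\ge2\sigma z-\sigma^2$ for all real $z$. Therefore
\[
\sigma|\mu(B)|\le(|\mu(B)|-a_B)_+^2+2\sigma a_B\le2\pi\ell_B\int_{\partial B\cap\Omega}|e'|^2+2\sigma a_B .
\]
Sum over the inner discs and integrate using \eqref{eq:sweep}. This yields
\[
\sigma M(\lambda_1)\log\frac{\lambda_1}{\lambda_0}\le\frac\pi2\cF(\Omega)+8\delta\theta\sigma+\frac{2\sigma}{\lambda_0}\cG(\Omega)\le\frac\pi2\cF(\Omega)+(8+2A)\theta\sigma .
\]
As $M_\delta\le M(\lambda_1)$ and $\cF(\Omega)\le4A\theta\sigma\Lambda$, the assertion follows for large $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:core}
Let $\star\in\{2,a\}$ and let $\rho$ be even in its first variable. For $A>0$ and $\delta\in(0,1)$ there is $r_0>0$ with the following property. If $r\le r_0$ and $E(\beta)\le Av_1$, there is a $\delta$-bound $(\cB,M)$ with
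\[
c_\rho\frac{\sigma^3}{\eps^2}M\le E\big(\beta;\Omega\cap\textstyle\bigcup\cB\big)+\delta v_1 .
\]
\end{proposition}
\begin{proof}
We may assume $n\ge1$. Let $f=W(\beta)+\sigma^2|D\beta|^2$ and $X_B=\ell_B\int_{\partial B\cap\Omega}f$, and fix $T\ge1$. By \eqref{eq:sweep} and Lemma \ref{lem:korn} there is $\lambda\in(\eps,\eps\exp T)$ such that $\beta$ is $H^1$ on the circles of $\cB_\lambda$ and $\sum_BX_B\le CAv_1/T$. Lemmas \ref{lem:dec} and \ref{lem:number} give $n\le CA\theta/\sigma$. Hence $\sum_B\ell_B\le C_{A,T}\theta r\le\delta$ for small $r$.

Let $B$ be inner with $\mu(B)\ne0$, and put $\hat\beta=\beta-(0,m)$. If $B$ is centred on the axis, extend $\hat\beta_1$ evenly and $\hat\beta_2$ oddly. The extension is in $H^1(B)$ and has even curl, so both the charge and the energy double. Apply Lemma \ref{lem:ext} to $\frac\eps\sigma\hat\beta(\eps\,\cdot)$ on the boundary of $B/\eps$. This produces a competitor in \eqref{eq:cell}, and therefore
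\begin{align*}
c_\rho\frac{\sigma^3}{\eps^2}|\mu(B)|&\le\int_{B\cap\Omega}\big(\hat\beta_1^4+\hat\beta_2^4+\sigma^2Q(D\beta)\big)+C\ell_B\int_{\partial B\cap\Omega}\big(|\hat\beta|^4+\sigma^2|D\beta|^2\big)\\
&\le(1+T^{-1})E(\beta;B\cap\Omega)+CX_B+C_T\ell_B^2 .
\end{align*}
We use this for the discs with $\ell_B\le\sigma$. For these, $\sum\ell_B^2\le C_{A,T}\theta\sigma r=C_{A,T}r^3v_1$.

For the inner discs with $\ell_B>\sigma$ we use instead
\[
|\mu(B)|\le\int_{\partial B\cap\Omega}|\hat\beta|\le C\ell_B+C\ell_B^{1/2}X_B^{1/4}\le C\ell_B+C\ell_B^{3/4}(X_B/\sigma)^{1/4}.
\]
By H\"older's inequality and $v_1/\sigma=\theta r^{-2}$, these discs contribute at most $C_{A,T}\theta r^{1/4}$ to $M(\lambda)$. Altogether the asserted inequality holds for $(\cB_\lambda,M(\lambda))$ with the error $(CA/T+C_{A,T}r^{1/4})v_1$. Choose $T$ large and then $r_0$ small.
\end{proof}

\subsection{An energy estimate for large cores}

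\begin{proposition}\label{prop:grid}
For $\delta\in(0,1)$ there is $C_\delta$ such that, if $r\ge C_\delta$, every rectangle $R\subseteq\Omega$ satisfies
\begin{equation}\label{eq:iso}
\Gamma|\mu(R)|\le\cF(R)+\delta\cG(R)+C_\delta\sigma\per(R).
\end{equation}
Consequently there is $t_\delta$ such that $\Gamma M_\delta\le\cF(\Omega)+\delta\cG(\Omega)$ whenever $t\ge t_\delta$.
\end{proposition}
\begin{proof}
The second statement follows from the first with $\cB=\emptyset$, since $\sigma/\Gamma\le C\theta/t$ and $r\ge t^{3/2}$.

To prove \eqref{eq:iso}, fix a large integer $k_0$ and let $h=d/k_0$. In this proof $o(1)$ refers to $r\to\infty$ with $k_0$ fixed. Thus $\eps/h$, $\sigma/h$ and $\kappa d$ are $o(1)$. Since $\Gamma\kappa d=2\sigma$, a set of area at most $Ch\per(R)$ contributes at most $C\sigma\per(R)$ to the left side of \eqref{eq:iso}. So we may assume that both sides of $R$ exceed $4h$. For a square grid of spacing $h$, we may also replace $\mu(R)$ by $\mu(R')$, where $R'$ is the union of the cells contained in $R$.

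\emph{Step 1: A random grid.} Let $\Sigma$ be the union of the edges of the cells of $R'$. An edge is \emph{cut} if $\chi\cdot\tau$ is not constant on it. Let $Y$ be the number of cut edges, and set $X=Y+\sigma^{-1}\int_\Sigma|e\cdot\tau|^2$. Write $\langle\cdot\rangle$ for the average over all translations of the grid. Slicing gives
\begin{equation}\label{eq:avg}
\Big\langle\frac83\sigma hY+4h\int_\Sigma|e'\cdot\tau|^2\Big\rangle\le\cF(R),\qquad\Big\langle\sigma hX+h\int_\Sigma|e''\cdot\tau|\Big\rangle\le C\cG(R).
\end{equation}
We now fix a translation outside a null set.

\emph{Step 2: Few clusters are charged.} Join two cells of $R'$ if they share a cut edge, and call the resulting components \emph{clusters}. A cluster may be a single cell. The \emph{ring} is the set of cells of $R'$ that touch $\partial R'$.

If a cluster $D$ contains no cell of the ring, none of its boundary edges is cut, so $\int_{\partial D}\chi\cdot\tau\in h\Z$. We call such a cluster \emph{charged} if this number is not zero. In that case $h\le|\mu|(D)+\int_{\partial D}|e\cdot\tau|$. Let $Z$ be the number of charged clusters. Together they have at most $Z+Y$ cells. Therefore
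\[
hZ\le C\kappa h^2(Z+Y)+C\Big(h(Z+Y)\int_\Sigma|e\cdot\tau|^2\Big)^{1/2}\le Ch\Big(\kappa h+\sqrt{\sigma/h}\Big)(Z+X),
\]
and hence
\begin{equation}\label{eq:Z}
Z\le o(1)X .
\end{equation}

\emph{Step 3: Growing sets of cells.} For a finite set $A$ of cells of the infinite grid, let $\#A$ be the number of its cells and $\#\partial A$ the number of its boundary edges. To \emph{saturate} $A$ means to add all clusters that share a cell with $A$. Let $A_0$ be the saturation of the ring together with one cell from each charged cluster. Obtain $A_{k+1}$ from $A_k$ by adding the eight neighbours of each cell and then saturating. With $P=\per(R)/h$ we claim that, for $0\le k<k_0$,
\begin{equation}\label{eq:growth}
\#\partial A_k\le\Pi,\qquad\#A_k\le(k+1)\Pi,\qquad\text{where }\Pi=2Y+2P+8k_0(Z+1).
\end{equation}

The ring has at most $P$ cells and $2P$ boundary edges. Saturation can be done one cell at a time, each time across a cut edge. Such a step increases $\#\partial A$ by at most two, and each cut edge is used at most once in the whole process. All sets that occur have at most $Z+1$ edge-connected components.

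Adding the eight neighbours is the composition of four operations, each of which unites $A$ with its shift by one cell. Consider a horizontal shift, and call a maximal horizontal string of cells a \emph{run}. The operation adds one cell per run of $A$. It does not increase the number of vertical boundary edges, which is twice the number of runs.

The number of horizontal boundary edges is $2\#A-2\#A'$, where $A'$ consists of the cells of $A$ whose upper neighbour is in $A$. The operation increases $\#A'$ by at least the number of runs of $A'$. Form the graph whose vertices are the runs of $A$, two runs being adjacent if they share an edge of the grid. Its edges correspond to the runs of $A'$. In any finite graph, the number of vertices minus the number of edges is at most the number of components. So the number of horizontal boundary edges increases by at most $2(Z+1)$.

Vertical shifts behave in the same way. The four operations together thus increase $\#\partial A$ by at most $8(Z+1)$, and $\#A$ by at most $\#\partial A+4(Z+1)$. It follows that
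\[
\#\partial A_k\le2P+4Z+2Y+8k(Z+1)\le\Pi-4(Z+1)
\]
for $k<k_0$, and then $\#A_k\le P+Z+Y+k\Pi$. This proves \eqref{eq:growth}.

\emph{Step 4: Conclusion.} The set $U_k=R'\setminus A_k$ is a union of uncharged clusters outside the ring, so $\mu(U_k)=\int_{\partial U_k}e\cdot\tau$. The boundaries $\partial U_k\subseteq\partial A_k\cap\Sigma$ have no common edge for different $k$. For large $r$, \eqref{eq:packing} and \eqref{eq:growth} give
\[
|\mu(R')|\le(1+k_0^{-1})\kappa h^2(k+1)\Pi+\int_{\partial U_k}|e'\cdot\tau|+|e''\cdot\tau| .
\]
Multiply by $8hw_k$, where $w_k=\kappa h(k_0-k)$, and use $8w_k|e'\cdot\tau|\le4w_k^2+4|e'\cdot\tau|^2$. We sum over $0\le k<k_0$, noting that
\[
\sum_k8hw_k\ge\Gamma,\qquad\sum_k\big(8(k_0-k)(k+1)+4(k_0-k)^2\big)\le\tfrac83k_0^3+Ck_0^2,\qquad\tfrac83\kappa^2d^3=\tfrac43\sigma .
\]
The result is
\[
\Gamma|\mu(R')|\le\Big(1+\frac C{k_0}\Big)\frac43\sigma h\Pi+4h\int_\Sigma|e'\cdot\tau|^2+8\kappa d\,h\int_\Sigma|e''\cdot\tau| .
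\]
By \eqref{eq:Z}, $h\Pi\le2hY+o(1)hX+Ck_0\per(R)$. Averaging with \eqref{eq:avg} gives
\[
\Gamma|\mu(R)|\le(1+C/k_0)\cF(R)+o(1)\cG(R)+Ck_0\sigma\per(R).
\]
Since $\cF\le4\cG$, this implies \eqref{eq:iso}.
\end{proof}

\subsection{Counting walls}
As in \cite{GZ1,G2}, the boundary condition enters through \eqref{eq:stokes} on well-chosen rectangles. Here we use it to estimate the measure of the set of rows that cross no wall. Below, $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\begin{lemma}\label{lem:slice}
Let $\cB$ be a finite family of closed discs with total radius at most $\delta\ge0$, and let $U=\Omega\setminus\bigcup\cB$. Let $\nu(x)-1$ be the number of jumps of $\chi(x,\cdot)$ plus the number of discs meeting $\{x\}\times(0,1)$. Then for every $a>0$ and a.e.~$x\in(0,1)$ there are at most $\nu(x)$ disjoint boundary rectangles $R_j$ of width $x$, avoiding $\cB$, with
\[
2\theta\Big(1-2\delta-\frac12|D_1\chi_1|\big(U\cap((a,x)\times(0,1))\big)-\frac{\sqrt x\,\|e\|}a\Big)\le\sum_j|\mu(R_j)|+5a\nu(x)+\int_0^1|e_2(x,y)|\,dy .
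\]
\end{lemma}
\begin{proof}
Let $Y$ be the set of $y\in(0,1)$ with three properties: the line $\R\times\{y\}$ meets no disc, $\chi_1(\cdot,y)$ has no jump in $(a,x)$, and $\int_0^x|e_1(s,y)|\,ds\le a$. By slicing and Chebyshev's inequality, $|Y|$ is at least the bracket on the left. For a.e.~$x$ we can remove a null set from $Y$ so that \eqref{eq:stokes} holds for $y,y'\in Y$, and so that the row and the column of $\chi$ through $(x,y)$ are both continuous at this point, with the same value.

Removing the jumps and the discs from the column $\{x\}\times(0,1)$ leaves at most $\nu(x)$ intervals $I$. On each of them $\chi(x,\cdot)$ equals some $\xi\in K$. If $|Y\cap I|>0$, choose $y<y'$ in $Y\cap I$ with $y'-y\ge|Y\cap I|-a$, and let $R=(0,x)\times(y,y')$.

On both rows $\chi_1=\xi_1$ in $(a,x)$, so the last integral in \eqref{eq:stokes} has modulus at most $4a$. Since $|\xi_2-m|\ge2\theta$, we obtain
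\[
2\theta|Y\cap I|\le|\mu(R)|+5a+\int_I|e_2(x,s)|\,ds .
\]
It remains to sum over $I$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $(\cB,M)$ be a $\delta$-bound and $U=\Omega\setminus\bigcup\cB$. For every integer $k\ge1$,
\[
k\Big(1-\frac M{2\theta}-C\delta\Big)\le\frac12|D_1\chi_1|(U)+C\delta|D\chi|(\Omega)+\frac{C\|e\|}{(\delta\theta/2)^{(k+1)/2}} .
\]
\end{proposition}
\begin{proof}
Let $l_i=(\delta\theta/2)^{i-1}$ and $\Omega_i=(l_{i+1},l_i)\times(0,1)$. For $x\in(l_i/2,l_i)$ apply Lemma \ref{lem:slice} with $a=l_{i+1}$. Its rectangles satisfy $\sum_j|\mu(R_j)|\le M+2\delta\theta(1+l_i\nu(x))$. The mean of $l_i\nu$ over $(l_i/2,l_i)$ is at most $5+|D\chi|(\Omega_i)$. Dividing by $2\theta$ and averaging in $x$, we find
\[
1-\frac M{2\theta}-C\delta\le\frac12|D_1\chi_1|(U\cap\Omega_i)+C\delta|D\chi|(\Omega_i)+\frac{C\|e\|}{\delta\theta\sqrt{l_i}} .
\]
The strips $\Omega_i$ are disjoint and the last term grows geometrically in $i$. Summing over $i=1,\dots,k$ gives the claim.
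\end{proof}

\begin{corollary}\label{cor:flux}
For $\delta\in(0,1)$ there is $c_\delta>0$ such that $\cG(\Omega)\le c_\delta\min\{\theta^2,s_b\}$ implies $M_\delta\ge2\theta(1-C\delta)$.
\end{corollary}
\begin{proof}
Let $A=2+\log_2(1/\delta)$, so that $\delta\theta/2\ge\theta^A$. If $p\le8A$, take $k=1$ in Proposition \ref{prop:count}. Then $|D\chi|(\Omega)\le c_\delta(8A+1)$ and $\|e\|\le\sqrt{c_\delta}\,\theta$.

If $p>8A$, take $k=\lfloor p/(4A)\rfloor$. Then $|D\chi|(\Omega)\le16Ac_\delta k$ and $(\delta\theta/2)^{k+1}\ge\theta^{p/2}=\sqrt\sigma$. Moreover $\|e\|^2/\sqrt\sigma\le c_\delta2^{-p/2}(p+1)\le2c_\delta$.

In both cases the right side in Proposition \ref{prop:count} is at most $\delta k$ if $c_\delta$ is small.
\end{proof}

For packed layers we use Lemma \ref{lem:slice} with $\cB=\emptyset$ and $a=A\theta L$, where $L\in(0,1]$ and $A>0$. It shows that for a.e.~$x\in(0,L)$
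\begin{equation}\label{eq:pile}
\int_0^1|e_2(x,y)|\,dy\ge2\theta-|\mu|\big((0,x)\times(0,1)\big)-\theta f(x),
\end{equation}
where $f\ge0$ and
\begin{equation}\label{eq:pileerror}
\frac1L\int_0^Lf\le(1+5A)|D\chi|(\Omega)+5AL+\frac{2\|e\|}{A\theta\sqrt L}.
\end{equation}

\subsection{The lower bounds in the main theorems}\label{sec:concl}

\begin{proposition}\label{prop:lower}
For all parameters and $\star\in\{1,2,a\}$ we have $\cE\ge c\min\{\theta^2,s_b,v\}$.
\end{proposition}
\begin{proof}
First let $\sigma\le1$ and use Lemma \ref{lem:dec} with $\eta=1/2$. It suffices to bound $\cG(\Omega)$ from below. Fix $\delta\le1/2$ so small that Corollary \ref{cor:flux} gives $M_\delta\ge\theta$. We may assume that its hypothesis holds, since otherwise we are done.

By \eqref{eq:Mtrivial}, $\cG(\Omega)\ge c(\theta\sigma+v_1)$. If $\Lambda$ is large, Proposition \ref{prop:log} with $A=1$ gives $\cG(\Omega)\ge c\theta\sigma\Lambda$. In view of \eqref{eq:param}, we have $\cG(\Omega)\ge c(v_1+v_2)$ in all cases. It remains to show that
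\begin{equation}\label{eq:remain}
\cG(\Omega)\ge c\min\{\theta^2,v_3,v_4\}.
\end{equation}
For $t\ge t_\delta$ this follows from Proposition \ref{prop:grid}.

For $t<t_\delta$ let $L=\min\{1,c_1\theta/\kappa\}$, with $c_1$ so small that $|\mu|((0,L)\times(0,1))\le\theta$, and let $A=1/20$. Suppose that $\cG(\Omega)\le c_2\min\{\sigma,\theta^2L\}$ with $c_2$ small. Then the right side of \eqref{eq:pileerror} is at most $1/2$. Integrating \eqref{eq:pile} gives $\|e\|^2\ge\theta^2L/4$, a contradiction. Since $\theta^2L\sim\min\{\theta^2,v_3\}$ and $\sigma\ge v_4/t_\delta$, this proves \eqref{eq:remain}.

Now let $\sigma>1$. It suffices to show $E(\beta)\ge c\theta^2$. If $\beta$ has a vortex, then $\eps\le1/2$ and $E(\beta)\ge c$. This follows from Lemma \ref{lem:korn} for $\star\in\{2,a\}$, and from $|\mu|\le2|D\beta|$ for $\star=1$. If $\beta$ has no vortex, it is also admissible for $\sigma=1$, with no larger energy. For $\sigma=1$ we have $\min\{\theta^2,s_b,v\}=\theta^2$.
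\end{proof}

\begin{proposition}\label{prop:lowersharp}
The lower bounds in Theorem \ref{thm:sharp} hold.
\end{proposition}
\begin{proof}
Take admissible fields with $E(\beta)\simeq\cE$. We pass to subsequences freely. We fix $\eta$ and $\delta$, take the limit along the sequence, and then let $\delta\to0$ and finally $\eta\to0$. By Proposition \ref{prop:upper} and Lemma \ref{lem:dec},
\[
\cG(\Omega)\le C_\eta\min\{\theta^2,s_b,v\},\qquad\cF(\Omega)\le(1+C\eta)E(\beta).
\]

\emph{Step 1: Part (ii), cases (a), (b) and (d).} Corollary \ref{cor:flux} eventually gives $M_\delta\ge2\theta(1-C\delta)$. Insert this into Propositions \ref{prop:core}, \ref{prop:log} and \ref{prop:grid}, respectively. The resulting asymptotic lower bounds are $2c_\rho v_1$, $\frac4\pi\theta\sigma\Lambda\simeq\frac4\pi v_2$ and $2\theta\Gamma=2^{8/3}3^{1/6}v_4$.

\emph{Step 2: Part (ii), case (c).} Let $L=2\theta/\kappa$, so that $\theta^2L=4\sqrt3\,v_3$. Then $L\to0$, $\eps/L\to0$, $\theta=t^3/(\theta r)^2\to0$ and $|D\chi|(\Omega)\le C_\eta t^3\to0$. If $A\to\infty$ slowly enough, the right side of \eqref{eq:pileerror} tends to zero.

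By \eqref{eq:packing}, $|\mu|((0,x)\times(0,1))\le\kappa x+o(\theta)$ uniformly for $x<L$. Also $\int_\Omega|e''|\le C_\eta\theta^2L\ll\theta L$. Hence \eqref{eq:pile} gives
\[
\int_0^1|e_2'(x,y)|\,dy\ge2\theta\Big(1-\frac xL\Big)-\theta\tilde f(x),\qquad\tilde f\ge0,\quad\int_0^L\tilde f=o(L).
\]
We square the positive part and use Jensen's inequality to obtain
\[
\cF(\Omega)\ge16\theta^2\int_0^L\Big(\Big(1-\frac xL\Big)^2-\tilde f(x)\Big)\,dx\simeq\frac{16}3\theta^2L=\frac{64}{\sqrt3}v_3 .
\]

\emph{Step 3: Part (iii).} Here $\cG(\Omega)\le C_\eta N\sigma$. In Proposition \ref{prop:count} take $k=N$ if $N$ is fixed, and $k=\lfloor(1-\delta)N\rfloor$ if $N\to\infty$. The last term in that proposition tends to zero. In the first case this follows from $\sigma\ll\theta^{N+1}$. In the second case its square is at most $C_\eta N\theta^{\delta N}(2/\delta)^{N+1}$. So for any $\delta$-bounds $(\cB,M)$, with $z=M/(2\theta)$ and $U=\Omega\setminus\bigcup\cB$,
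\begin{equation}\label{eq:stairs}
\cF(U)\ge\tfrac43\sigma|D_1\chi_1|(U)\ge\tfrac83N\sigma\big((1-z)_+-C_\eta\delta-o(1)\big).
\end{equation}

Suppose $s_b\ll v$. Since $v_2\le v_1+C\sigma$ by \eqref{eq:param}, we may assume that $v_1\gg s_b$ or $\min\{v_3,v_4\}\gg s_b$. In the latter case $t\to\infty$. By \eqref{eq:Mtrivial} or Proposition \ref{prop:grid} we can choose $\delta$-bounds with $z\to0$, and \eqref{eq:stairs} gives the claim.

Suppose $s_b\sim v_1$. Choose $(\cB,M)$ by Proposition \ref{prop:core}, and only then apply Lemma \ref{lem:dec}, with $U=\Omega\setminus\bigcup\cB$. Adding the energies inside and outside the discs gives
\[
(1+C\eta)E(\beta)\ge2c_\rho v_1z+\tfrac83N\sigma(1-z)_+-\delta v_1-(C_\eta\delta+o(1))N\sigma .
\]
The first two terms on the right add up to at least $\min\{2c_\rho v_1,\frac83N\sigma\}$.

\emph{Step 4: Part (i).} By \eqref{eq:uniform}, $|D\chi|(\Omega)\to0$ and $e''/\theta\to0$ in $L^1$. So we may assume that $e/\theta$ and $e'/\theta$ converge weakly in $L^2$ to the same field $g$.

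By \eqref{eq:param} we may also assume one of the following: $v_1+\theta\sigma\gg\theta^2$; or $\theta\sigma\Lambda\gg\theta^2$ and $\Lambda\to\infty$; or $v_3\gg\theta^2$, that is, $\kappa\ll\theta$. In each case $\limsup M_\delta/\theta\le\delta$ for every $\delta$. This follows from \eqref{eq:Mtrivial}, Proposition \ref{prop:log} and $|\mu|\le C\kappa$, respectively.

Identify boundary rectangles $R$ with triples $(x,y,y')$. Those that fail to avoid a family of total radius at most $\delta$ have measure at most $C\delta$. Hence $\mu(R)/\theta\to0$ in measure. Outside a set of triples of vanishing measure, $\chi$ equals a constant $\xi$ on $\partial R\cap\Omega$, and \eqref{eq:stokes} becomes
\[
\frac{\mu(R)}\theta=\frac{\xi_2-m}\theta(y'-y)+\int_{\partial R\cap\Omega}\frac e\theta\cdot\tau .
\]
The last term converges weakly in $L^2$ as a function of the triple. Therefore the triples with $\xi_2=-1$ have vanishing measure, and $\int_{\partial R\cap\Omega}g\cdot\tau=-2(y'-y)$ for a.e.~$R$. This means that $w(x,y)=-2y+\int_0^xg_1(s,y)\,ds$ satisfies $\nabla w=g$. By weak lower semicontinuity, $\liminf\cF(\Omega)/\theta^2\ge4\int_\Omega|\nabla w|^2$, and \eqref{eq:dirichlet} completes the proof.
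\end{proof}

\end{document}
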